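# Invariant local types and measures: exact Borel complexity and independence of the language

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon proved that, for an NIP formula $\phi$ in a countable theory, the $\phi$-types invariant over a countable model have $F_\sigma$ and $G_\delta$ definitions and form a Rosenthal compactum. We strengthen this in three ways.

1. Over any set and in any language, the definitions lie in a finite level of the difference hierarchy. We determine the optimal level for every formula, and the same bound holds for measures.
2. Over a countable model, closures of sets of invariant $\phi$-types and $\phi$-measures are given by sequences, whatever the size of the language.
3. Without any NIP assumption, Simon's conclusions hold unless the invariant types shatter a Cantor set.

## 1. Introduction

Let $T$ be a complete $L$-theory with monster model $\mathcal U$, and let $\phi(x;y)$ be an $L$-formula. Throughout, $A$ is a small set and $M$ is a small model. Write $\phi^1=\phi$ and $\phi^0=\neg\phi$.

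A *$\phi$-measure* is a finitely additive probability measure on the Boolean algebra generated by the sets $\phi(\mathcal U;b)$. Global $\phi$-types are the $\{0,1\}$-valued $\phi$-measures. A $\phi$-measure $\mu$ is *$A$-invariant* if $\mu(\theta(x;\bar b))$ depends only on $\operatorname{tp}(\bar b/A)$, for every Boolean combination $\theta(x;\bar y)$ of formulas $\phi(x;y_i)$.

Under pointwise convergence, the $A$-invariant $\phi$-measures form a compact space $\operatorname{Meas}_\phi(A)$. The types form a closed subspace $\operatorname{Inv}_\phi(A)$. Each $\mu\in\operatorname{Meas}_\phi(A)$ has a *definition*
$$d_\mu:S_y(A)\to[0,1],\qquad d_\mu(\operatorname{tp}(b/A))=\mu(\phi(x;b)).$$

A space has *tightness at most $\kappa$* if every point in the closure of a set $Z$ is in the closure of a subset of $Z$ of size at most $\kappa$. It is *Fréchet* if every such point is the limit of a sequence from $Z$. A *Rosenthal compactum* is a space homeomorphic to a pointwise compact set of Baire class 1 functions on a Polish space.

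### Previous results

**Simon's theorem** [S1, Theorem 1]. *If $T$ and $M$ are countable and $\phi$ is NIP, then $d_p^{-1}(1)$ is both $F_\sigma$ and $G_\delta$ for each $p\in\operatorname{Inv}_\phi(M)$. Moreover, $\operatorname{Inv}_\phi(M)$ is a Rosenthal compactum, and hence Fréchet.*

For $\kappa=|M|+|T|$ uncountable, Simon obtains tightness at most $\kappa$. He also shows that $d_p^{-1}(1)$ and its complement are unions of $\kappa$ closed sets, which does not imply that they are Borel.

Stronger conclusions were known under further hypotheses.

* In NIP *theories*, Hrushovski and Pillay [HP, Proposition 2.6] proved that $d_p^{-1}(1)$ is a finite Boolean combination of closed sets. Their proof applies to a single NIP formula if $p$ extends to a complete invariant type. As noted in [S1], such an extension need not exist. For measures, they obtain $d_\mu$ as a uniform limit of averages of functions $d_p$ [HP, §4].
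* For an NIP formula, Khanaki [Kh] treated the *finitely satisfiable* case. There $d_p$ is a difference of bounded semicontinuous functions (DBSC), and $d_\mu$ is a uniform limit of such differences (Baire-1/2). The second class is strictly larger in general [HOR], and Khanaki suggests that this gap between types and measures could separate classes of NIP theories.
* Gannon [G] and Khanaki [Kh] proved sequential approximation results for measures finitely satisfiable in a countable model of a countable NIP theory.

The recent local definable $(p,q)$-theorem [BKR] is related but answers a different question. It produces some type with prescribed behaviour on a definable set of parameters, whereas we study arbitrary invariant types.

### New results

Write "usc" for upper semicontinuous. The *level* $\operatorname{lev}(f)$ of $f:X\to[0,1]$ is the least $n\ge 0$ such that
$$f=u_1-u_2+\dots+(-1)^{n+1}u_n\quad\text{with usc functions }1\ge u_1\ge\dots\ge u_n\ge0 .$$
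It is $\infty$ if there is no such $n$.

The *block number* $\lambda(\phi)$ is the supremum of those $n$ for which there are a tuple $b$ and an indiscernible sequence $I_1+\dots+I_n$, with every $I_j$ of infinite length, such that for $a\in I_j$,
$$\models\phi(a;b)\iff j\text{ is odd}.$$
Constant sequences are allowed. If the sets $\phi(\mathcal U;b)$ have $O(m^r)$ traces on $m$ points, then $\lambda(\phi)\le r+1$ by Lemma 2. In particular, $\lambda(\phi)\le \operatorname{VC}(\phi)+1$.

**Theorem A (exact complexity).** *Let $\phi$ be NIP, with $T$ and $A$ arbitrary.*

1. *Every $\mu\in\operatorname{Meas}_\phi(A)$ satisfies $\operatorname{lev}(d_\mu)\le\lambda(\phi)$. For a type $p$, there are closed sets $F_1\supseteq F_2\supseteq\cdots$, with $F_j=\emptyset$ for $j>\lambda(\phi)$, such that*
$$d_p^{-1}(1)=(F_1\setminus F_2)\cup(F_3\setminus F_4)\cup\cdots .$$
2. *The bound is attained for every $\phi$. There are a countable set $A_0$ and a type $p\in\operatorname{Inv}_\phi(A_0)$ whose definition over every small $A\supseteq A_0$ has level exactly $\lambda(\phi)$.*
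3. *If $T$ and $A$ are countable, then $\operatorname{Meas}_\phi(A)$ is a Rosenthal compactum.*

Thus invariant $\phi$-types are Borel definable in all cardinalities. Definitions of invariant measures are always DBSC, so the gap mentioned above does not occur for them.

**Theorem B (independence of the language).** *Let $\phi$ be NIP and let $\kappa=|M|+\aleph_0$. The language $L$ may have any cardinality.*

1. *$\operatorname{Meas}_\phi(M)$ has tightness at most $\kappa$.*
2. *Every $\mu\in\operatorname{Meas}_\phi(M)$ is already $M$-invariant in the reduct to some sublanguage of size at most $\kappa$ containing $\phi$.*
3. *If $M$ is countable, then $\operatorname{Meas}_\phi(M)$ is Fréchet, and its separable closed subspaces are Rosenthal compacta. Each $d_\mu$ is a pointwise limit of a sequence of continuous functions. In particular, $d_p^{-1}(1)$ is $F_\sigma$ and $G_\delta$ for each type $p$.*

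Theorem B rests on a combinatorial result. Let $\beta B$ be the space of ultrafilters on a set $B$. For $s\subseteq B$, define $\hat s:\beta B\to\{0,1\}$ by $\hat s(v)=1$ iff $s\in v$. For $\mathcal S\subseteq\mathcal P(B)$, let $K(\mathcal S)$ be the closure of $\{\hat s:s\in\mathcal S\}$ in $\{0,1\}^{\beta B}$.

**Theorem C.** *If $\mathcal S$ has finite VC-dimension, then $K(\mathcal S)$ has tightness at most $|B|+\aleph_0$.*

Theorem C becomes false under the weaker hypothesis used in Bourgain–Fremlin–Talagrand theory, that there is no infinite independent sequence (see §7).

The last result assumes nothing about the formulas. For a set $\Delta$ of formulas $\phi(x;y_\phi)$, let $\operatorname{Inv}_\Delta(A)$ be the space of global $A$-invariant $\Delta$-types. Let $d_p^\phi$ be the definition of the $\phi$-part of $p$. Taking $\Delta$ to be all formulas gives complete types.

**Theorem D (dichotomy).** *Let $T$ and $A$ be countable and let $\Delta$ be arbitrary. Exactly one of the following holds.*

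1. *For all $p\in\operatorname{Inv}_\Delta(A)$ and $\phi\in\Delta$, the set $(d^\phi_p)^{-1}(1)$ is $F_\sigma$ and $G_\delta$. Moreover, $\operatorname{Inv}_\Delta(A)$ is a Rosenthal compactum.*
2. *There are $\phi\in\Delta$ and a Cantor set $P\subseteq S_{y_\phi}(A)$ such that every function $P\to\{0,1\}$ equals $d_p^\phi|_P$ for some $p\in\operatorname{Inv}_\Delta(A)$.*

So Simon's conclusions hold as soon as there are fewer than $2^{2^{\aleph_0}}$ invariant types, or as soon as all of them are Borel definable.

To my knowledge, the optimal bound, its extension to measures, and Theorem B are new even for NIP theories.

### Standard facts used

* **(F1)** A family of VC-dimension $d$ has $O(m^d)$ traces on $m$ points, and any polynomial bound implies finite VC-dimension. Such a family has finite dual VC-dimension, meaning that its Boolean-independent subfamilies have bounded size. NIP formulas are closed under Boolean combinations. If $\phi$ is NIP, the number of alternations of $\phi(a;c_i)$ along an indiscernible sequence $(c_i)$ is uniformly bounded. See [S3, Chapters 2 and 6].
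* **(F2)** (Vapnik–Chervonenkis; see [S3, Chapter 6].) Given $d$ and $\varepsilon>0$, there is $N$ with the following property. For any family of VC-dimension at most $d$ on a finite probability space, the empirical measure of some $N$-tuple approximates the measure of every member within $\varepsilon$.
* **(F3)** (Matoušek [Ma].) For each $k$ there is $N$ with the following property. If a finite family has dual VC-dimension less than $k$, and any $k$ or fewer members have a common point, then some set of at most $N$ points meets every member.
* **(F4)** (Arhangel'skii [Ar].) Let $\kappa$ be infinite. A compact Hausdorff space of tightness greater than $\kappa$ contains a *free sequence* $(p_\alpha)_{\alpha<\kappa^+}$. This means that, for each $\beta$, the sets $\{p_\alpha:\alpha<\beta\}$ and $\{p_\alpha:\alpha\ge\beta\}$ have disjoint closures.
* **(F5)** Rosenthal compacta are Fréchet [BFT].
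* **(F6)** (Baire; see [Ke, §24].) A real function on a Polish space is of Baire class 1 iff its restriction to every nonempty closed set has a point of continuity. Semicontinuous functions are of Baire class 1.
* **(F7)** (Mycielski; see [Ke, 19.1].) Let $F$ be a nonempty perfect Polish space, and let $R_n\subseteq F^n$ be comeager for each $n\geq 1$. There is a Cantor set $P\subseteq F$ such that, for every $n$, all $n$-tuples of distinct points of $P$ lie in $R_n$.

## 2. Preliminary lemmas

**Lemma 1.** *Let $X$ be compact Hausdorff and let $f:X\to[0,1]$.*

(a) *$\operatorname{lev}(f)\le n$ iff $f=g-h$ for usc functions with $0\le g\le\lceil n/2\rceil$ and $0\le h\le\lfloor n/2\rfloor$.*

(b) *If $f$ is $\{0,1\}$-valued, the $u_j$ in the definition of level can be taken to be indicators of closed sets.*

(c) *If $\pi:X'\to X$ is a continuous surjection of compact Hausdorff spaces, then $\operatorname{lev}(f\circ\pi)=\operatorname{lev}(f)$.*

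*Proof.* (a) Given the $u_j$, let $g$ and $h$ be the sums of the odd and even terms respectively. Conversely, given $g$ and $h$, let $c(t)=\max(0,\min(1,t))$ and put
$$u_{2j+1}=c(g-j),\qquad u_{2j+2}=c(h-j)\qquad(j\ge0).$$
These functions are usc and vanish for indices above $n$. They decrease because $h\le g\le h+1$. Their alternating sum is $f$ because $\sum_{j\ge0}c(t-j)=t$ for $t\ge0$.

(b) In the construction above, replace $g,h$ by $\lfloor g\rfloor,\lfloor h\rfloor$. These are usc and still have difference $f$.

(c) The inequality $\le$ is clear. Suppose $f\circ\pi=g-h$ as in (a). Let $G(z)$ and $H(z)$ be the maxima of $g$ and $h$ on $\pi^{-1}(z)$. The set $\{G\ge t\}=\pi(\{g\ge t\})$ is closed, so $G$ is usc, and likewise $H$. Since $g-h$ is constant on each fibre, $G-H=f$. ∎

Let $\Sigma_{m,n}$ be the set of non-increasing maps $\{1,\dots,m\}\to\{1,\dots,n\}$.

**Lemma 2.** *For $n\ge1$, we have $\lambda(\phi)\ge n$ iff for every $m$ there are $a_1,\dots,a_m$ and $(b_\sigma)_{\sigma\in\Sigma_{m,n}}$ such that*
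$$\models\phi(a_i;b_\sigma)\iff\sigma(i)\text{ is odd}.\tag{1}$$
*In this case $\phi$ has at least $\binom{m-1}{n-1}$ traces on $\{a_1,\dots,a_m\}$.*

*Proof.* Let $\chi_m(x_1,\dots,x_m)$ be the formula asserting that suitable $b_\sigma$ exist.

Given $I_1+\dots+I_n$ and $b$, take any $m$ terms $a_1,\dots,a_m$ in decreasing order of index. For each $\sigma$, there is another decreasing $m$-tuple whose $i$-th term lies in $I_{\sigma(i)}$. On that tuple, $b$ gives the required pattern. By indiscernibility, $b_\sigma$ exists.

Conversely, every subsequence of length $k$ of a realization of $\chi_m$ realizes $\chi_k$. By Ramsey's theorem and compactness, there is an indiscernible sequence $I_1+\dots+I_n$ with infinite blocks whose decreasing $m$-tuples all satisfy $\chi_m$, for every $m$. Compactness then gives $b$.

Finally, distinct surjective maps $\sigma$ give distinct traces. ∎

Call a finite list $(q_i,\epsilon_i)_{i\in I}$ in $S_y(A)\times\{0,1\}$ *robust* if $\bigwedge_i\phi(x;b_i)^{\epsilon_i}$ is consistent for **every** choice of realizations $b_i\models q_i$. Repetitions in the list are allowed. For example, the list is robust if $\epsilon_i=d_p(q_i)$ for some $p\in\operatorname{Inv}_\phi(A)$.

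**Lemma 3.** *For a robust list, there are clopen sets $V_i\ni q_i$ such that $\bigwedge_i\phi(x;b_i)^{\epsilon_i}$ is consistent whenever $\operatorname{tp}(b_i/A)\in V_i$ for all $i$.*

*Proof.* The partial type $\bigcup_iq_i(y_i)$ implies $\exists x\bigwedge_i\phi(x;y_i)^{\epsilon_i}$. Apply compactness. ∎

The next lemma is the local form of a standard fact; compare [HP, §4].

**Lemma 4.** *If $\phi$ is NIP, $\mu\in\operatorname{Meas}_\phi(M)$ and $b\equiv_Mb'$, then $\mu(\phi(x;b)\triangle\phi(x;b'))=0$.*

*Proof.* Take a Morley sequence $c_1,c_2,\dots$ over $Mbb'$ of a global coheir of $\operatorname{tp}(b/M)$. With either $c_0=b$ or $c_0=b'$, the sequence $(c_i)_{i\ge0}$ is $M$-indiscernible. So the sets $\phi(x;c_i)\triangle\phi(x;c_{i+1})$ have a common measure $\delta$.

For every $N$, some point lies in at least $\delta N$ of the first $N$ of these sets. The alternation bound in (F1) forces $\delta=0$. Thus $\phi(x;b)$ and $\phi(x;b')$ both agree with $\phi(x;c_1)$ up to measure zero. ∎

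## 3. Proof of Theorem A

### The upper bound

By Lemma 1(c), applied to a restriction map $S_y(M)\to S_y(A)$, we may assume that $A=M$ is a model. Put $X=S_y(M)$.

We carry out Hausdorff's construction of successive residues with truth values in a measure algebra. Extend $\mu$ to a regular Borel measure on $S_\phi(\mathcal U)$, and let $\mathbb B$ be its measure algebra. This is a complete Boolean algebra, and $\mu(\bigwedge D)=\inf_{c\in D}\mu(c)$ for every nonempty downward directed $D\subseteq\mathbb B$. When $\mu$ is a type, $\mathbb B=\{0,1\}$.

For $E:X\to\mathbb B$, define its closure by
$$\overline E(q)=\bigwedge_{V\ni q\text{ open}}\ \bigvee_{q'\in V}E(q').$$
This operation is monotone, and $E\le\overline E$. It is idempotent, because $\bigvee_V\overline E=\bigvee_VE$ for every open $V$. Moreover,
$$q\longmapsto\mu(\overline E(q))=\inf_{V\ni q}\mu\Big(\bigvee_VE\Big)\quad\text{is usc}.\tag{2}$$

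Let $\Phi(q)\in\mathbb B$ be the class of $\phi(x;b)$ for $b\models q$. This is well defined by Lemma 4. Put $\Phi_j=\Phi$ for odd $j$, and $\Phi_j=\neg\Phi$ for even $j$. Define
$$F_0\equiv1,\qquad E_j=F_{j-1}\wedge\Phi_j,\qquad F_j=\overline{E_j}\qquad(j\ge1).$$
Then $E_j\le F_j\le F_{j-1}$.

**Claim.** *If $n\geq 1$ and $F_n$ is not identically zero, then $\lambda(\phi)\ge n$.*

*Proof.* We use the following observation.

> $(*)$ Suppose $0\ne c\le F_j(q)$, $1\le k\le j$, and $V\ni q$ is open. Then $c\wedge E_k(q')\ne0$ for some $q'\in V$.

It holds because $c\le F_k(q)\le\bigvee_VE_k$.

Fix $m$, and set $\sigma(0)=n$ for all $\sigma\in\Sigma_{m,n}$. For $i=0,\dots,m$, we construct a nonzero $c_i\in\mathbb B$, types $q^i_\sigma$, and open sets $V^i_\sigma\ni q^i_\sigma$ such that
$$c_i\le F_{\sigma(i)}(q^i_\sigma)\quad\text{for all }\sigma.\tag{3}$$
To start, choose $q$ with $F_n(q)\neq 0$, and put $c_0=F_n(q)$, $q^0_\sigma=q$ and $V^0_\sigma=X$.

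Given stage $i-1$, apply $(*)$ to the finitely many $\sigma$ in turn, shrinking the nonzero element each time. This is possible because $\sigma(i)\le\sigma(i-1)$. We obtain $q^i_\sigma\in V^{i-1}_\sigma$ and $0\ne c_i\le c_{i-1}$ with
$$c_i\le E_{\sigma(i)}(q^i_\sigma)\quad\text{for all }\sigma.$$
This gives (3), and also $c_i\le\bigwedge_\sigma\Phi_{\sigma(i)}(q^i_\sigma)$. So, for any realizations $b_\sigma\models q^i_\sigma$, the formula
$$\bigwedge_\sigma\phi(x;b_\sigma)^{\sigma(i)\bmod2}\tag{4}$$
has positive measure and is therefore consistent. By Lemma 3, there are open sets with $q^i_\sigma\in V^i_\sigma\subseteq V^{i-1}_\sigma$ such that (4) is consistent whenever $\operatorname{tp}(b_\sigma/M)\in V^i_\sigma$ for all $\sigma$. This completes stage $i$.

Now take $b_\sigma\models q^m_\sigma$. Its type lies in $V^i_\sigma$ for every $i$. Hence (4) has a realization $a_i$ for each $i=1,\dots,m$. These tuples satisfy (1), and Lemma 2 proves the claim. ∎

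Let $\lambda=\lambda(\phi)$. By the claim, $F_{\lambda+1}\equiv0$. Thus, for each $q$, the elements
$$F_{j-1}(q)\setminus F_j(q),\qquad 1\le j\le\lambda+1,$$
partition $1$. Since $F_{j-1}\wedge\Phi_j\le F_j$, the $j$-th element lies below $\neg\Phi_j(q)$. So it lies below $\Phi(q)$ for even $j$, and below $\neg\Phi(q)$ for odd $j$. Therefore
$$\Phi(q)=(F_1(q)\setminus F_2(q))\vee(F_3(q)\setminus F_4(q))\vee\cdots .$$

Put $u_j(q)=\mu(F_j(q))$. These functions decrease with $j$, are usc by (2), and vanish for $j>\lambda$. Taking measures gives $d_\mu=u_1-u_2+u_3-\cdots$. Together with Lemma 1(b), this proves part 1.

### Optimality

Let $n=\lambda(\phi)$. The case $n=0$ is trivial, so assume $n\ge1$. By Lemma 2 and compactness, there are $a_1,a_2,\dots$ such that every non-increasing $\sigma:\{1,2,\dots\}\to\{1,\dots,n\}$ has a tuple $b_\sigma$ satisfying (1).

Let $A_0$ consist of the coordinates of the $a_i$. Fix a nonprincipal ultrafilter $\mathcal D$ on the positive integers, and let $p=\lim_{\mathcal D}\operatorname{tp}_\phi(a_i/\mathcal U)$. This type is $A_0$-invariant.

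Given $A\supseteq A_0$, let $\pi$ send $q\in S_y(A)$ to the sequence of truth values of the formulas $\phi(a_i;y)$ in $q$. Let $Y$ be the image of $\pi$, a compact set of binary sequences. Then $d_p=f\circ\pi$, where $f(z)=\lim_{\mathcal D}z(i)$. Each $z_\sigma=(\sigma(i)\bmod2)_i$ belongs to $Y$.

Suppose $f=g-h$ on $Y$, with $g,h\ge0$ usc. We show by induction on $j$ that if $\sigma$ has eventual value $j$, then
$$g(z_\sigma)\ge\lceil j/2\rceil,\qquad h(z_\sigma)\ge\lfloor j/2\rfloor .$$
For $j=1$, this follows from $f(z_\sigma)=1$.

For $j>1$, let $\sigma_k$ agree with $\sigma$ up to $k$ and equal $j-1$ afterwards. Then $z_{\sigma_k}\to z_\sigma$. By upper semicontinuity, the inequalities for $j-1$ hold at $z_\sigma$.

* If $j$ is even, then $h(z_\sigma)=g(z_\sigma)\ge j/2$.
* If $j$ is odd, then $g(z_\sigma)=h(z_\sigma)+1\ge(j+1)/2$.

This completes the induction. Taking $j=n$ shows that $g+h\ge n$ somewhere. By Lemma 1, $\operatorname{lev}(d_p)=\operatorname{lev}(f)\ge n$. This proves part 2.

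### The countable case

Every Boolean combination $\theta(x;\bar y)$ of copies of $\phi$ is NIP. Each $\mu\in\operatorname{Meas}_\phi(A)$ restricts to an invariant $\theta$-measure. By part 1 and (F6), its definition is of Baire class 1 on the compact metrizable space $S_{\bar y}(A)$.

Combine these definitions into one Baire class 1 function on the Polish space $\bigsqcup_\theta S_{\bar y}(A)$. This function determines $\mu$ and depends continuously on $\mu$ in the pointwise topology. Part 3 follows. ∎

## 4. Proof of Theorem C

Let $\kappa=|B|+\aleph_0$, and let $\mathcal S$ have VC-dimension at most $d$.

The first lemma is an infinitary piercing statement. Its pigeonhole induction is similar to the one in Shelah's counting of $\phi$-types [Sh].

**Lemma 5.** *Let $Z\subseteq\mathcal S$ and $\mathcal G\subseteq\beta B$. Suppose that any $d+1$ or fewer ultrafilters from $\mathcal G$ have a common member in $Z$. Then there is $Z_0\subseteq Z$ of size at most $\kappa$ such that every $v\in\mathcal G$ contains a member of $Z_0$.*

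*Proof.* Call a subset of $\mathcal G$ *small* if it satisfies the conclusion. A union of $\kappa$ small sets is small. Suppose that $\mathcal G$ is not small.

For finite $F\subseteq\mathcal G$, put $Z_F=\{s\in Z:s\in v\text{ for all }v\in F\}$. We prove by induction on $r\le d+1$ that
$$|F|\le d+1-r\ \Longrightarrow\ Z_F\text{ shatters some }r\text{-element subset of }B.$$
The case $r=0$ says that $Z_F\ne\emptyset$, which is the hypothesis. The case $r=d+1$ will be a contradiction.

Assume the statement for some $r\le d$, and let $|F|\le d-r$. For each $v\in\mathcal G$, choose an $r$-element set $E_v$ shattered by $Z_{F\cup\{v\}}$. There are at most $\kappa$ finite subsets of $B$. So, for some $E$, the set $\mathcal G_E=\{v:E_v=E\}$ is not small.

Choose $v\in\mathcal G_E$ and a finite $W\subseteq Z_{F\cup\{v\}}$ shattering $E$. Since $\mathcal G_E$ is not small, some $v'\in\mathcal G_E$ contains no member of $W$. Choose a finite $W'\subseteq Z_{F\cup\{v'\}}$ shattering $E$.

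The set $\bigcap W'\setminus\bigcup W$ belongs to $v'$, so it contains a point $b$. Since $E\subseteq\bigcup W$, we have $b\notin E$. Then $W\cup W'\subseteq Z_F$ shatters $E\cup\{b\}$. ∎

Write $K=K(\mathcal S)$ and $D=\{\hat s:s\in\mathcal S\}$.

**Lemma 6.** *If $Z\subseteq D$ and $f\in\overline Z$, then $f\in\overline{Z_0}$ for some $Z_0\subseteq Z$ of size at most $\kappa$.*

*Proof.* Fix $m$ and $\epsilon\in\{0,1\}^m$. Put
$$s^\epsilon=s^{\epsilon_1}\times\dots\times s^{\epsilon_m}\subseteq B^m,\qquad\text{where } s^1=s,\quad s^0=B\setminus s.$$
The trace of $s^\epsilon$ on $N$ tuples is determined by the trace of $s$ on at most $mN$ points. By (F1), the family $\{s^\epsilon:\hat s\in Z\}$ has finite VC-dimension.

For each $\bar v\in(\beta B)^m$ with $f(v_j)=\epsilon_j$ for all $j$, choose an ultrafilter $w_{\bar v}$ on $B^m$ with projections $v_1,\dots,v_m$. Then $s^\epsilon\in w_{\bar v}$ iff $\hat s$ agrees with $f$ on $\bar v$. Since $f\in\overline Z$, any finitely many $w_{\bar v}$ have a common member $s^\epsilon$ with $\hat s\in Z$.

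Lemma 5, applied on $B^m$, gives at most $\kappa$ elements of $Z$ such that, on each such $\bar v$, one of them agrees with $f$. Take the union over all $m$ and $\epsilon$. ∎

Since $\kappa^+$ is regular, Lemma 6 has the following consequence.

> $(\dagger)$ Let $Z\subseteq D$ and $f\in\overline Z$. Let $(O_\xi)$ be a family of neighbourhoods of $f$, indexed by a set of size $\kappa^+$. Then some element of $Z$ lies in $O_\xi$ for $\kappa^+$ many $\xi$.

It remains to pass from subsets of $D$ to arbitrary subsets of $K$.

*Proof of Theorem C.* Suppose the tightness of $K$ exceeds $\kappa$. Take a free sequence $(p_\alpha)_{\alpha<\kappa^+}$ by (F4). As $K$ is compact and zero-dimensional, there are clopen sets $C_\beta$ with
$$p_\alpha\in C_\beta\iff\beta\le\alpha .$$
Each $C_\beta$ is a Boolean combination of finitely many coordinate conditions. Passing to a subsequence of length $\kappa^+$, we may assume that the Boolean function used is the same for all $\beta$.

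Viewed as a family of subsets of $\beta B$, the set $K$ has VC-dimension at most $d$. Indeed, if it shatters $v_1,\dots,v_r$, then finitely many functions $\hat s$ already do so. Choose $b_j\in B$ lying in exactly those of these sets $s$ that belong to $v_j$. Then $\mathcal S$ shatters $b_1,\dots,b_r$.

Counting traces as in Lemma 6, the sets
$$R_f=\{\beta<\kappa^+:f\in C_\beta\},\qquad f\in K,$$
therefore form a family of finite VC-dimension.

**Claim.** *For any unbounded $S_1,\dots,S_m\subseteq\kappa^+$, there is $g\in D$ such that all the sets $S_i\cap R_g$ and $S_i\setminus R_g$ are unbounded.*

For $\xi<\kappa^+$, choose $\beta_i(\xi)\in S_i$ greater than $\xi$, and put
$$P_\xi=\bigcap_iC_{\beta_i(\xi)},\qquad N_\xi=\bigcap_i\big(K\setminus C_{\beta_i(\xi)}\big).$$
Let $Z$ be the set of elements of $D$ that lie in $N_\xi$ for $\kappa^+$ many $\xi$.

Every $p_\alpha$ belongs to $\overline Z$. To see this, let $O$ be a neighbourhood of $p_\alpha$. For all $\xi\ge\alpha$, the set $O\cap N_\xi$ is also a neighbourhood of $p_\alpha$. Applying $(\dagger)$ to the dense set $D$ gives an element of $O\cap Z$.

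By compactness, choose $p\in\bigcap_\beta\overline{\{p_\alpha:\alpha\ge\beta\}}$. Then $p\in\overline Z$. Also $p$ lies in every $C_\beta$, and hence in every $P_\xi$. Applying $(\dagger)$ to $Z$ gives $g\in Z$ that lies in $P_\xi$ for $\kappa^+$ many $\xi$. This $g$ proves the claim.

Start with $S_1=\kappa^+$, and repeatedly apply the claim to all the pieces obtained so far. For every $r$, this yields $r$ Boolean-independent sets $R_{g_1},\dots,R_{g_r}$. That contradicts (F1). ∎

Every finite power $K(\mathcal S)^N$ also has tightness at most $\kappa$. Indeed, it is homeomorphic to $K(\mathcal S')$, where $\mathcal S'$ consists of the sets $s_1\sqcup\dots\sqcup s_N$, with $s_i\in\mathcal S$, in $N$ disjoint copies of $B$. This family has VC-dimension at most $Nd$.

## 5. Proof of Theorem B

Put $B=M^{|y|}$ and $\mathcal S=\{\phi(a;M):a\in\mathcal U^{|x|}\}$. This family has finite VC-dimension. Let $\rho:\beta B\to S_y(M)$ be the continuous surjection given by $\rho(v)=\{\psi:\psi(M)\in v\}$.

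The following lemma is due to Simon [S2, Proposition 2.13]. We include a short proof.

**Lemma 7.** *The map $p\mapsto d_p\circ\rho$ embeds $\operatorname{Inv}_\phi(M)$ into $K(\mathcal S)$.*

*Proof.* The map into $\{0,1\}^{\beta B}$ is continuous and injective, and its domain is compact. We check that its image lies in $K(\mathcal S)$.

Fix $v_1,\dots,v_m\in\beta B$. Put $q_j=\rho(v_j)$, $\epsilon_j=d_p(q_j)$, and
$$\theta(x;\bar y)=\bigwedge_j\phi(x;y_j)^{\epsilon_j}.$$
Let $k$ exceed the dual VC-dimension of the family of sets $\theta(\mathcal U;\bar b)$.

Apply Lemma 3 to the list containing each $(q_j,\epsilon_j)$ $k$ times, and intersect the $k$ neighbourhoods obtained for each $j$. We get $\psi_j\in q_j$ such that any $k$ or fewer of the sets
$$\theta(\mathcal U;\bar b),\qquad\bar b\in Q:=\psi_1(M)\times\dots\times\psi_m(M),$$
have a common point. By (F3) and saturation, finitely many tuples $a_1,\dots,a_N$ meet all these sets. In other words, $Q\subseteq\bigcup_i\theta(a_i;M)$.

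An ultrafilter on $B^m$ with projections $v_1,\dots,v_m$ contains $Q$, so it contains some $\theta(a_i;M)$. For $s=\phi(a_i;M)$, we then have $\hat s(v_j)=\epsilon_j$ for all $j$. ∎

To pass to measures, we use the approximation argument of [HP, §4]. Let $\mathcal C_k$ be the family of Boolean combinations of at most $k$ instances of $\phi$. For a tuple $t$ of types, let $\operatorname{Av}(t)$ be their average measure.

**Lemma 8.** *For each $k\ge1$ there is $N_k$ such that every $\mu\in\operatorname{Meas}_\phi(M)$ admits a tuple $t_k(\mu)\in\operatorname{Inv}_\phi(M)^{N_k}$ with*
$$|\mu(C)-\operatorname{Av}(t_k(\mu))(C)|\le1/k\quad\text{for all }C\in\mathcal C_k.$$

*Proof.* The support of $\mu$ in $S_\phi(\mathcal U)$ is compact, and by Lemma 4 it consists of $M$-invariant types. The family $\mathcal C_k$ has finite VC-dimension, so (F2) provides a number $N_k$.

Given finitely many members of $\mathcal C_k$, apply (F2) to the positive-measure atoms of the algebra they generate. Each such atom contains a type in the support. So the required inequalities for these finitely many sets hold for some tuple in $(\operatorname{supp}\mu)^{N_k}$. They are closed conditions, and compactness finishes the proof. ∎

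*Proof of part 1.* By Lemma 7 and §4, all finite powers of $\operatorname{Inv}_\phi(M)$ have tightness at most $\kappa$.

Let $Z\subseteq\operatorname{Meas}_\phi(M)$ and $\mu\in\overline Z$. Choose an ultrafilter $\mathcal D$ on $Z$ converging to $\mu$, and put $t_k^*=\lim_{\nu\to\mathcal D}t_k(\nu)$. Then $\operatorname{Av}(t_k^*)$ is within $1/k$ of $\mu$ on $\mathcal C_k$.

Choose $Z_k\subseteq Z$ of size at most $\kappa$ with $t_k^*\in\overline{t_k(Z_k)}$. Given any finite subset of $\mathcal C_k$, some $\nu\in Z_k$ satisfies $\operatorname{Av}(t_k(\nu))=\operatorname{Av}(t_k^*)$ on that subset. There, $\nu$ is within $2/k$ of $\mu$. Hence $\mu\in\overline{\bigcup_kZ_k}$.

*Proof of part 2.* First let $p$ be a type, and put $f=d_p\circ\rho$. By Lemmas 6 and 7, $f$ lies in the closure of $\{\hat s:s\in\mathcal S_0\}$ for some $\mathcal S_0\subseteq\mathcal S$ of size at most $\kappa$.

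Define $\eta(v)=(\hat s(v))_{s\in\mathcal S_0}$ for $v\in\beta B$, and let $Y\subseteq\{0,1\}^{\mathcal S_0}$ be its compact image. The function $f$ is constant on the fibres of $\eta$, so $f=f'\circ\eta$ for some $f':Y\to\{0,1\}$. By Lemma 1(c) and Theorem A,
$$\operatorname{lev}(f')=\operatorname{lev}(f)=\operatorname{lev}(d_p)<\infty .$$
Thus both fibres of $f'$ are finite Boolean combinations of closed sets. Since $Y$ has a clopen base of size at most $\kappa$, each fibre is a union of at most $\kappa$ closed sets. Pulling back by $\eta$ and taking images under $\rho$ gives
$$d_p^{-1}(1)=\bigcup_{i<\kappa}H_i,\qquad d_p^{-1}(0)=\bigcup_{j<\kappa}H'_j,$$
with all $H_i$ and $H'_j$ closed.

Separate each pair $H_i,H'_j$ by an $L(M)$-formula $\psi_{ij}$. Let $L_0$ consist of the symbols of $L$ occurring in $\phi$ or in some $\psi_{ij}$. Then $|L_0|\le\kappa$, and whether $\phi(x;b)\in p$ depends only on $\operatorname{tp}_{L_0}(b/M)$.

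For a measure $\mu$, take the union of such languages for the countably many types occurring in the tuples $t_k(\mu)$. The measures $\operatorname{Av}(t_k(\mu))$ are invariant in this reduct and converge to $\mu$. So $\mu$ is invariant in it too.

*Proof of part 3.* Let $M$ be countable. By part 2, any countable $Z_0\subseteq\operatorname{Meas}_\phi(M)$ consists of measures invariant in a single countable reduct. The measures invariant in that reduct form a closed subspace, which is a Rosenthal compactum by Theorem A. Hence $\overline{Z_0}$ is a Rosenthal compactum.

Part 1 and (F5) now show that $\operatorname{Meas}_\phi(M)$ is Fréchet. Finally, each $d_\mu$ factors through the metrizable type space of a countable reduct, where it is of Baire class 1. ∎

## 6. Proof of Theorem D

The alternatives are exclusive. The first allows at most $2^{\aleph_0}$ types, while the second gives $2^{2^{\aleph_0}}$.

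Suppose every $d_p^\phi$ is of Baire class 1. Then $p\mapsto(d_p^\phi)_{\phi\in\Delta}$ embeds $\operatorname{Inv}_\Delta(A)$ into the Baire class 1 functions on the Polish space $\bigsqcup_\phi S_{y_\phi}(A)$. So the first alternative holds.

Otherwise, fix $p$ and $\phi(x;y)$ such that $d_p^\phi$ is not of Baire class 1. By (F6), there is a nonempty closed $F\subseteq S_y(A)$ in which both values of $d_p^\phi$ are taken on dense sets. In particular, $F$ is perfect. For $\epsilon\in\{0,1\}^n$, put
$$R_\epsilon=\{\bar q\in S_y(A)^n:\text{some }p'\in\operatorname{Inv}_\Delta(A)\text{ has }d^\phi_{p'}(q_i)=\epsilon_i\text{ for all }i\}.$$
The type $p$ itself shows that $R_\epsilon\cap F^n$ is dense in $F^n$.

We check that $R_\epsilon$ is $G_\delta$. By compactness, $\bar q\notin R_\epsilon$ iff there are formulas $\phi_1,\dots,\phi_k\in\Delta$, realizations $b_i\models q_i$, and pairs $c_l\equiv_Ac'_l$ such that
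$$\models\neg\exists x\Big(\bigwedge_{i\le n}\phi(x;b_i)^{\epsilon_i}\wedge\bigwedge_{l\le k}\big(\phi_l(x;c_l)\leftrightarrow\phi_l(x;c'_l)\big)\Big).$$
Fix $\phi_1,\dots,\phi_k$. The displayed condition, together with the conditions $c_l\equiv_Ac_l'$, defines a closed set of types $\operatorname{tp}(\bar b\bar c\bar c'/A)$. Its image in $S_y(A)^n$ is closed. There are countably many choices of $\phi_1,\dots,\phi_k$, so the complement of $R_\epsilon$ is $F_\sigma$.

Thus $F^n\cap\bigcap_{\epsilon\in\{0,1\}^n}R_\epsilon$ is comeager in $F^n$ for every $n$. By (F7), there is a Cantor set $P\subseteq F$ such that every $\{0,1\}$-pattern on a finite subset of $P$ is realized by an invariant type. Compactness of $\operatorname{Inv}_\Delta(A)$ gives the second alternative. ∎

## 7. Remarks on the hypotheses

**Theorem C needs finite VC-dimension.** Let $(s_\alpha)_{\alpha<\omega_1}$ be subsets of $\omega$ that strictly increase modulo finite sets. This family has no infinite independent subfamily, since in such a subfamily all differences of distinct members are infinite.

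Let $f$ be the limit of the $\hat s_\alpha$ along a uniform ultrafilter on $\omega_1$. For $\gamma<\omega_1$, take a nonprincipal ultrafilter $v$ containing $s_{\gamma+1}\setminus s_\gamma$. Then $f(v)=1$, while $\hat s_\alpha(v)=0$ for all $\alpha\le\gamma$. So $f$ is not in the closure of countably many $\hat s_\alpha$.

**Theorem B needs a model.** Take a dense linear order with increasing constants $(c_\alpha)_{\alpha<\omega_1}$, and let $\phi$ be $x<y$. The $\phi$-types of the $c_\alpha$ are $\emptyset$-invariant. Their limit is not in the closure of countably many of them. The same example, over any model, shows that countability of $M$ cannot be dropped from the Fréchet conclusion.

**A remaining question.** For countable $M$ and uncountable $L$, I do not know whether the whole space $\operatorname{Inv}_\phi(M)$ must be a Rosenthal compactum. Theorem B proves this for its separable closed subspaces, and it gives all the other conclusions of Simon's theorem.
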